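# Interlocked Mott insulators and self-localization in interaction induced moiré systems at every commensurate angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutzwiller simulations predict that twisted bilayer optical lattices coupled only by interlayer repulsion host "interlocked" Mott insulators and a Bose glass at commensurate twist angles. Here we treat every commensurate angle analytically. At total unit filling and small hopping, we prove that the full quantum model has a gapped interlocked insulator at layer fillings $(1/N,1-1/N)$, where $N$ is the number of sites per layer in a moiré cell. It coexists with its mirror image, so the fillings between them phase separate. At smaller minority filling, arbitrary patterns of the two species stay frozen for times of at least order $J^{-2\ell}$, where $J$ is the hopping and $\ell$ is the moiré period in lattice steps. Finally, we prove that the Gutzwiller approximation has no Bose glass phase at any coupling: each layer passes directly from a Mott insulator to a superfluid whose order parameter is bounded away from zero.

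## I. Introduction

Twisting two lattices against each other has become a standard way to engineer correlated matter. Spin-dependent optical lattices have brought it to ultracold atoms [1], where the interlayer tunneling can be switched off.

Zeng, Zhu and He [2] pointed out that interlayer repulsion alone then produces a moiré lattice. Their Gutzwiller calculations at a few commensurate angles gave Mott insulators (MI) at fractional filling, including interlocked ones at total unit filling. They also found disconnected superfluid (SF) islands, which they identified as a Bose glass (BG), and they conjectured slow relaxation without disorder.

Later numerical work studied reentrant glasses [3] and many-body localization [4] in related models. Cluster Gutzwiller studies report BG-like states at commensurate angles when interlayer tunneling is present [5,6]. Reference [5] finds none from interactions alone at large commensurate angles. For one species in a commensurate twisted potential, Ref. [7] finds weak superfluidity. To our knowledge, none of the phases proposed in Ref. [2] has been established for the quantum model, and no rule is known for the fillings at which the layers interlock.

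Here we give that rule for all commensurate angles and prove it beyond mean-field theory. The main step is geometric. We construct an explicit matching between the two lattices and use it to classify all ground states of the atomic limit at total unit filling. The same classification gives a lower bound on the lifetime of self-localized patterns. A separate argument decides whether the mean-field BG is a phase.

## II. System and model

The two species occupy square lattices $\Lambda_\uparrow,\Lambda_\downarrow$ of unit spacing, twisted about a common site by a commensurate angle. By symmetry we may take $0<\theta<45^\circ$. The Hamiltonian of Ref. [2] is

$$
\hat H=\sum_{\sigma}\sum_{\langle ij\rangle\subset\Lambda_\sigma}\left[-J_\sigma(\hat b_i^\dagger\hat b_j+{\rm h.c.})+V\hat n_i\hat n_j\right]+\frac U2\sum_i\hat n_i(\hat n_i-1)+\sum_{x\in\Lambda_\uparrow,\,y\in\Lambda_\downarrow}W(|x-y|)\,\hat n_x\hat n_y .
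\tag{1}
$$

We take interlayer "nearest neighbors" to mean all pairs within one lattice constant. Thus $W(r)>0$ for $r<1$, $W(1)=V'\ge0$, and $W(r)=0$ for $r>1$. Let $g$ be the smallest of $U$ and the values $W(r)$ that occur with $r<1$. Occupations are truncated at an arbitrary fixed $n_{\max}\ge2$.

The chemical potentials are $\mu_\uparrow=\mu-h/2$ and $\mu_\downarrow=\mu+h/2$. Except in Sec. III C we set $J_\uparrow=J_\downarrow=J$. At $h=0$, the mirror that exchanges the layers is then a symmetry.

The *coincidence sites* $\Lambda_\uparrow\cap\Lambda_\downarrow$ form a square lattice, generated by a vector $(p,q)$ in layer coordinates with $p,q>0$. Each moiré cell contains one of them. We write

$$N=p^2+q^2\ge5,\qquad \ell=p+q .$$

Gaussian Wannier functions give $W(r)=\lambda Ue^{-\kappa r^2}$, $V=Ue^{-\kappa}$ and $V'=\lambda V$. Here $\lambda=g_{\uparrow\downarrow}/g_{\sigma\sigma}$, and $\kappa$ grows with the lattice depth. For $0<\lambda<1$ and a deep lattice, these couplings satisfy $V'<V\ll g$.

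## III. Results

### A. Interlocked Mott insulators at total unit filling

Call a configuration *perfect* if

- one layer has exactly one atom on each of its noncoincident sites,
- the noncoincident sites of the other layer are empty, and
- each coincidence site holds exactly one atom, of either species.

**Theorem 1.** *Let $J=V=V'=h=0$ and $0<\mu<g$. At every commensurate angle, the ground configurations are exactly the perfect ones.*

The proof is in Appendix A. A perfect configuration costs no energy because its atoms all sit on one square lattice. The content of the theorem is that there is no denser packing and no domain wall of zero energy.

Changing the species on a coincidence site turns four intraspecies bonds into interspecies bonds and gains

$$h_c=4(V-V').$$

Virtual hopping gives a further gain. For $V=V'=0$ it equals $\Gamma J^2$, with

$$
\Gamma=4\left(\frac1{W(0)}+\frac1{W_1}-\frac4U\right),\qquad W_1=\sum_{y\in\Lambda_\downarrow}W(|x_1-y|),
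\tag{2}
$$

where $x_1\in\Lambda_\uparrow$ is a neighbor of a coincidence site. The *interlocked* configuration has $\uparrow$ atoms on all coincidence sites and $\downarrow$ atoms on all other sites of $\Lambda_\downarrow$.

**Theorem 2.** *Fix a commensurate angle and let $g/3\le\mu\le2g/3$. There is $\epsilon_0>0$, depending only on $\theta$ and $n_{\max}$, such that (a) and (b) hold for $0\le V'<V\le\epsilon_0g$, any fixed $\delta>0$, and all sufficiently small $J$.*

*(a) For $0<h\le h_c-\delta$, the ground state has exactly the fillings*

$$(\rho_\uparrow,\rho_\downarrow)=(1/N,\;1-1/N).$$

*Locally it tends to the interlocked configuration as $J\to0$. For $\delta\le h\le h_c-\delta$ it is unique on a torus, with a gap independent of the system size.*

*(b) At $h=0$ this insulator coexists with its mirror image. On the segment $\rho_\uparrow+\rho_\downarrow=1$, $1/N\le\rho_\uparrow\le1-1/N$, the ground-state energy is linear in $\rho_\uparrow$ and is attained by macroscopic separation into the two insulators.*

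*(c) Suppose instead that $V=V'=0$ and $h=\eta J^2$ with $\eta$ fixed. For small $J$, the ground state is the gapped interlocked insulator if $0<\eta<\Gamma$. It is the gapped insulator with fillings $(0,1)$ if $\eta>\max(0,\Gamma)$.*

The proof is in Appendix B. For the three angles of Ref. [2] we obtain:

| $\theta$ | $N$ | interlocked fillings | exponent $2\ell$ in Theorem 3 |
|---|---|---|---|
| $36.87^\circ$ | 5 | $(1/5,\,4/5)$ | 6 |
| $22.62^\circ$ | 13 | $(1/13,\,12/13)$ | 10 |
| $7.63^\circ$ | 113 | $(1/113,\,112/113)$ | 30 |

The first row confirms the interlocked MI of Ref. [2]. The filling $(2/5,3/5)$ was reported there as an interlocked MI at $22.62^\circ$ and as a BG at $7.63^\circ$. In the regime of Theorem 2, both cases lie in the coexistence region.

Part (c) shows that quantum fluctuations alone interlock the layers when $1/W(0)+1/W_1>4/U$. The Gutzwiller ansatz misses this mechanism, since it gives all perfect configurations the same energy when $V=V'=h=0$.

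### B. Self-localization

For $0<\rho_\uparrow<1/N$ at total unit filling, only some coincidence sites hold an $\uparrow$ atom. Their arrangement is free in the atomic limit, and it is very slow to change.

**Theorem 3.** *Fix interactions as in either case of Theorem 2. For small $J$ there is a quasi-local unitary $e^{\hat S}$, which changes local observables by $O(J)$, with the following property. Let $\sigma$ be any perfect configuration, and start from $e^{\hat S}|\sigma\rangle$. The expected fraction $F(t)$ of coincidence sites whose occupation at time $t$ differs from that in $\sigma$ obeys*

$$
F(t)\le C\left(J^2+J^{2\ell}|t|\right).
\tag{3}
$$

*The constant $C$ is independent of $\sigma$, $J$, $t$ and the system size.*

The proof is in Appendix C. A periodic Hamiltonian therefore stores one bit per moiré cell for a time of at least order $J^{-2\ell}$. The exponent is at least $2\sqrt N$, so it diverges as $\theta\to0$. This establishes, for an exponentially large family of low-energy states, the slow relaxation conjectured in Ref. [2] by analogy with Refs. [8,9]. It does not assert localization for infinite time.

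### C. Absence of a Gutzwiller Bose glass

We now allow any fillings, any hopping strengths and any finite-range periodic density interactions, and we minimize over Gutzwiller states. Replacing the coefficients by their moduli preserves the densities and cannot raise the energy. We therefore take them nonnegative, so that $\phi_i=\langle\hat b_i\rangle\ge0$.

Fix $\mu_\uparrow,\mu_\downarrow,J_\downarrow$. Let $e(J_\uparrow)$ be the minimal grand-canonical energy per cell in the thermodynamic limit, and define

$$J_c=\sup\{J_\uparrow\ge0:\ e(J_\uparrow)=e(0)\}.$$

**Theorem 4.** *Consider Gutzwiller ground states on large tori of $L\times L$ cells, at any commensurate angle.*

*(a) If $J_\uparrow>J_c$, there is $\phi_{\min}>0$, independent of $L$, such that $\phi_x\ge\phi_{\min}$ on every site of the $\uparrow$ layer.*

*(b) If $0<J_\uparrow<J_c$, the mean of $\phi_x^2$ over that layer is $O(1/L)$.*

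*For any sequence of states whose energy per cell tends to $e(J_\uparrow)$, (a) holds with $\phi_{\min}/2$ on all but a vanishing fraction of the sites, and (b) holds with $o(1)$. This includes minimizers at fixed fillings in a large box trap, with $\mu_\sigma$ their chemical potentials. The same statements hold for the $\downarrow$ layer.*

The proof is in Appendix D. In case (a) the SF sites percolate, and the network of phase couplings $J_\uparrow\phi_x\phi_{x'}$ on the torus has conductance at least $J_\uparrow\phi_{\min}^2$. In case (b) the SF sites have zero density.

A finite density of disconnected islands can therefore survive only on the surface $J_\uparrow=J_c$, where a Mott state of that layer is also a ground state. A BG phase [10] would have to fill an open set of $(\mu_\uparrow,\mu_\downarrow,J_\uparrow,J_\downarrow)$, so there is none. At fixed filling the chemical potentials can stay on this surface over a range of densities, as in ordinary two-phase coexistence. Also, $\phi_{\min}$ can be very small, so a percolation test with a fixed cutoff can mistake a weak SF for a glass.

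## IV. Conclusions

At every commensurate angle, interlayer repulsion produces a gapped interlocked insulator in the quantum model, with the minority species on the coincidence lattice. Intermediate fillings phase separate, and dilute minority patterns are self-localized for a time set by the moiré period. The BG is not a phase of the Gutzwiller approximation in which it was proposed.

These results have limits. The hopping thresholds in Theorems 2 and 3 are not explicit, and we do not claim that they reach the values of $J/U$ simulated in Ref. [2]. Those theorems also require repulsion between all interlayer pairs closer than one lattice constant. Theorem 4 holds at all couplings, but it does not prove superfluidity of the full quantum model at general filling.

## Appendix A: The atomic limit

We write the energy as a sum of nonnegative terms using a fractional matching, as in the duality between matchings and independent sets of a bipartite graph. The matching comes from the classical Pythagorean tiling. Bounded-distance matchings of point sets are studied in Ref. [11], and related ground-state problems for discs on a single lattice in Ref. [12].

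### 1. A matching between the layers

Identify the plane with $\mathbb C$ and put

$$c=\cos\tfrac\theta2,\quad s=\sin\tfrac\theta2,\quad \omega=c+is,\quad \Lambda_\downarrow=\omega\mathbb Z[i],\quad \Lambda_\uparrow=\bar\omega\mathbb Z[i].$$

Since $\theta<45^\circ$, we have $c>2s$. Let $a=c/2$ and $b=a-s>0$. Define two squares and a cross:

$$P^-=[-b,b]^2,\qquad P=[-a,a]^2,\qquad P^+=\big([-a-s,a+s]\times[-a,a]\big)\cup\big([-a,a]\times[-a-s,a+s]\big).$$

The cross lies in the open unit disc, because

$$
(a+s)^2+a^2=1-\tfrac12c(c-2s)<1 .
\tag{A1}
$$

All points considered below lie in a discrete set. To resolve boundary cases, we add one fixed, sufficiently small generic vector to a point before testing whether it lies in a rectangle.

Define $f=1$ on $P^-$, $f=3/4$ on $P\setminus P^-$, $f=1/4$ on $P^+\setminus P$, and $f=0$ elsewhere. With $f_{xy}=f(y-x)$,

$$
\sum_{y\in\Lambda_\downarrow}f_{xy}=\sum_{x\in\Lambda_\uparrow}f_{xy}=1 .
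\tag{A2}
$$

To see this, note that the squares $P+\Lambda_\downarrow$ are disjoint and leave one square hole of side $s$ per lattice cell. The right arm of the cross consists of the hole $[a,a+s]\times[-a,-b]$ and the strip $\omega+[-a,-b]\times[-a,b]$. The four rotations of $[-a,-b]\times[-a,b]$ partition the rim $P\setminus P^-$. Modulo $\Lambda_\downarrow$, a core point thus receives weight $1$, a rim point $3/4+1/4$, and a hole point $4\times1/4$. The second identity follows by reflection.

Call a pair $(x,y)$ *tight* if $f_{xy}>0$. By Eq. (A2), the energy at $J=V=V'=h=0$ equals, up to a constant, $K_0=\sum_{|x-y|<1}k_{xy}$, where

$$
k_{xy}=f_{xy}\Big[\tfrac U2n_x(n_x-1)+\tfrac U2n_y(n_y-1)-\mu(n_x+n_y-1)\Big]+W(|x-y|)n_xn_y .
\tag{A3}
$$

With $n=n_x+n_y$, we have $k_{xy}\ge f_{xy}(n-1)(gn/2-\mu)\ge0$. Hence $K_0=0$ exactly when

1. every tight pair holds one atom, and
2. no two atoms of different species are closer than $1$.

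Perfect configurations satisfy both conditions. We now prove the converse.

### 2. Domain walls

Assume conditions 1 and 2. All occupations are then $0$ or $1$.

Consider a bond of $\Lambda_\uparrow$ with $x$ occupied and $x'=x+\bar\omega\nu$ empty, where $\nu\in\{\pm1,\pm i\}$. Draw the dual edge across it, directed along $-i\bar\omega\nu$, and call it a *wall edge*. Each plaquette center has as many incoming as outgoing wall edges. Pair them, so that every wall edge has one successor and one predecessor. The resulting trails never backtrack.

To a plaquette center of $\Lambda_\uparrow$, assign the vector $w$ from it to a plaquette center of $\Lambda_\downarrow$. This is defined modulo $\Lambda_\downarrow$ and takes finitely many values.

We determine how $w$ changes along a wall edge with $\nu=1$. The other directions follow by rotation. For $y\in\Lambda_\downarrow$ put $m=y-x'-is$, which runs through one class modulo $\Lambda_\downarrow$. The edge starts at $x'-(1-i)\bar\omega/2$ and ends at $x'-(1+i)\bar\omega/2$. Comparing with the centers $y-(1\mp i)\omega/2$ shows that it takes $w=m-s$ to $w=m+s$.

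Every tight partner $y$ of $x'$ is occupied, so $|y-x|\ge1$. Since $y-x=m+c$,

$$
m+is\in P^+\ \Longrightarrow\ |m+c|\ge1 .
\tag{A4}
$$

The class of $m$ has a representative either in $P$ or in a hole.

*Type I: $m\in P$.* Then $m+is\in P^+$, and Eqs. (A1) and (A4) give ${\rm Re}\,m>-b$. Suppose that ${\rm Re}\,m>b$. Then $m-c\in P^+$, so Eq. (A4) applied to $m-\omega$ gives $|m-is|\ge1$. This is false, because $m-is\in P^+$. Hence $|{\rm Re}\,m|\le b$, and the step is

$$
w\to w+2s,\qquad w,\ w+2s\in P,\qquad |w+s+c|\ge1 .
\tag{A5}
$$

*Type II: $m$ lies in the hole $[-a,-b]\times[-a-s,-a]$.* Write $m=-b-\alpha+i(\beta-a-s)$ with $0\le\alpha,\beta\le s$. The end points have the representatives $m-s+\omega$ and $m+s+i\omega$ in $P$, so the step is

$$
(a-\alpha,\,-a+\beta)\to(-b-\alpha,\,b+\beta).
\tag{A6}
$$

It leads from distances $\alpha,\beta$ from two adjacent sides of $P$ to distances $s-\alpha,s-\beta$ from the opposite sides.

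Here $m+is\in P$, so Eq. (A4) gives $(a+s-\alpha)^2+(a+s-\beta)^2\ge1$. The left side is convex in $(\alpha,\beta)$. By Eq. (A1) it is below $1$ at $(s,0)$, $(0,s)$ and $(s,s)$. Therefore

$$
\alpha+\beta<s .
\tag{A7}
$$

Along a trail, $w$ thus always has a representative in $P$. It is unique, and we use it from now on.

### 3. Every wall surrounds one coincidence site

We first show that a trail, followed forward, has only finitely many type II steps. Let two successive ones have parameters $(\alpha,\beta)$ and $(\alpha',\beta')$, where $\alpha$ always refers to the real coordinate.

Between them, each coordinate of $w$ changes by a multiple of $2s$. If the real coordinate leaves from the side at which it arrived, then $\alpha'=s-\alpha$. If it crosses to the opposite side, then $\alpha'=\alpha+r$, where $r\equiv c-s\pmod{2s}$ and $|r|<s$. There is at most one such $r$, and it depends only on $\theta$. The same alternatives apply to $\beta$. There are three cases.

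- Neither coordinate crosses. Then $\alpha'+\beta'=2s-\alpha-\beta>s$, contrary to Eq. (A7).
- Both cross. Then $\min(\alpha,\beta)$ changes by $r$.
- One crosses, say $\alpha'=\alpha+r$ and $\beta'=s-\beta$. Equation (A7) for the two steps gives $\alpha<\beta'$ and $\alpha'<\beta$. So $\min(\alpha,\beta)$ increases strictly if $r>0$ and decreases strictly if $r<0$.

For $r\ne0$, a quantity with finitely many values is strictly monotone, so the type II steps must end. For $r=0$, $c$ is an odd multiple of $s$ and all $w$ lie in $s\mathbb Z[i]$. A type II step would then have $\alpha=\beta=s/2$, which Eq. (A7) excludes.

Now consider the remaining type I steps, and write $w=\xi+i\zeta$. The step (A5) decreases $|\xi|$ only if $\xi=-s-u$ with $0<u\le b$. In that case

$$\zeta^2\ge1-(c-u)^2=(s+u)^2+2u(c-s-u)>\xi^2 .$$

So a coordinate can decrease in modulus only when it is strictly the smaller one. Hence $\max(|\xi|,|\zeta|)$ never decreases and is eventually constant. Suppose it is attained by $\zeta$. Then $|\zeta|$ stays constant from that point on.

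The trail cannot move only in $\xi$ forever, because it does not backtrack and $P$ is bounded. A step in $\zeta$ preserves $|\zeta|$ only if $|\zeta|=s$, and two such steps in a row would backtrack. Steps in $\xi$ therefore also occur, and $|\xi|\le s$ forces $|\xi|=s$. The trail thus alternates between the two axes and closes after four steps. Since predecessors are unique, this loop is the whole trail.

On the loop, an edge with $\nu=1$ has $m=\pm is$. For $m=-is$ we get $y=x'$. For $m=is$ we get $y-x=\omega$, so $x\in\Lambda_\downarrow$. In both cases the bond ends on a coincidence site.

Neighboring noncoincident sites of $\Lambda_\uparrow$ therefore have equal occupation. These sites form a connected set, because coincidence sites are at least $\sqrt5$ apart. The only tight partner of a coincidence site is its twin in the other layer. Condition 1 now shows that the configuration is perfect. ∎

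## Appendix B: Stability against hopping

### 1. Local form of the energy

For $g/3\le\mu\le2g/3$, every nonzero $k_{xy}$ is at least $g/12$. By Theorem 1 and compactness, for each radius $R_1$ there is a radius $R$ with the following property. If all $k_{xy}$ vanish within distance $R$ of a cell, the configuration agrees with a perfect one within distance $R_1$. Take $R_1$ large enough to include all sites coupled to the cell, and call such a cell *good*.

Let $u_X$ collect the $V$, $V'$ and $h$ terms of cell $X$. We assign bonds to cells periodically, with all bonds at a coincidence site going to its own cell. Spread each $k_{xy}$ evenly over the cells within a fixed distance larger than $R$. The energy at $J=0$ becomes $\sum_X\Phi_X$, where $\Phi_X$ is $u_X$ plus its share of the $k_{xy}$.

On a good cell, $u_X$ takes the values

$$
2NV\mp\tfrac N2h\quad\text{or}\quad 2NV-h_c\mp\tfrac{N-2}2h .
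\tag{B1}
$$

The upper sign applies when the noncoincident atoms are $\downarrow$. The second expression applies when the coincidence site holds the other species.

If $X$ is not good, then $\Phi_X\ge c_1g-C|h|$, with constants depending only on $\theta$ and $n_{\max}$. For $|h|\le h_c$ and small $\epsilon_0$, this exceeds all values in Eq. (B1) by a fixed amount.

For $0<h<h_c$, the interlocked configuration is therefore the only one that minimizes every $\Phi_X$. At $h=0$, it and its mirror image are the only two. A finite set of ground states of this kind satisfies the Peierls condition [13].

### 2. The gap

We use the following result.

**Yarotsky's theorem** (Theorem 1 of Ref. [14]). *Let $\sum_X(\hat h_X+\hat v_X)$ be translation invariant on a square torus, with both terms acting on a fixed finite neighborhood of $X$. Suppose that $\hat h_X$ is diagonal in a product basis, annihilates a reference product state of that neighborhood, and is at least $1$ on its orthogonal complement. There are $\alpha_0,\beta_0>0$, depending only on the neighborhood, such that the bound $|\langle\hat v_X\rangle|\le\alpha_0\langle\hat h_X\rangle+\beta_0$ in all normalized states implies a unique ground state with a size-independent gap.*

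Let $q_X$ indicate that cell $X$ differs from the interlocked configuration. For $\delta\le h\le h_c-\delta$, we have $\Phi_X-\min\Phi\ge\gamma q_X$ for some $\gamma>0$. Subtract $\gamma q_X$ from this term, and add $\gamma$ times the average of $q_Y$ over a neighborhood of $X$ containing its support and its hopping terms. The total is unchanged. After rescaling, the new terms satisfy the hypothesis on $\hat h_X$.

The hopping has local norm $O(J)$, so the theorem applies for small $J$. The ground state stays nondegenerate as the perturbation is switched on, so its two conserved particle numbers keep their classical values. Comparing its energy with that of the reference state gives $\langle q_X\rangle\to0$ as $J\to0$.

### 3. Coexistence

Near $h=0$ we use a second known result.

**Quantum Pirogov–Sinai theorem** [15,16]. *Consider a periodic, finite-range, diagonal Hamiltonian in two dimensions with finitely many states per site. Suppose it has two periodic ground states that satisfy the Peierls condition and are split linearly by a field $h$. There is $\delta_0>0$ such that, for any sufficiently small periodic finite-range perturbation and all sufficiently low temperatures $T$, the interval $|h|\le\delta_0$ contains exactly one coexistence point. Each phase is stable on its own side, including that point. In the path integral of a stable phase, the configuration is the classical one outside a dilute gas of space-time contours. The probability that a given point lies on or inside an external contour of size at least $n$ is at most $e^{-\tau n}$. Here $\tau$ is uniform at low $T$, and is large when the perturbation and $T$ are small.*

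Mirror symmetry places the coexistence point at $h=0$.

The fillings follow from the usual winding argument (cf. Ref. [17]). Every hop takes place within a contour. The excess number of atoms of each species on and inside an external contour is therefore constant in imaginary time. It vanishes unless the contour meets every time slice, which requires a size of at least order $1/T$. The fillings thus differ from the classical ones by $O(e^{-c_2/T})$.

Let $T\to0$. The ground-state energy is then linear in $(\mu_\uparrow,\mu_\downarrow)$ on each side of $h=0$, with slopes given by the two interlocked fillings. Its Legendre transform is linear on the segment joining them. Taking $\delta\le\delta_0$ in the previous subsection completes parts (a) and (b).

### 4. Interlocking by quantum fluctuations

Let $V=V'=0$, and write the hopping as $J\hat H_1$. We follow the general approach to degenerate ground states of Refs. [18,19].

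For each bond, choose a local anti-Hermitian operator whose commutator with $K_0$ cancels the part of that bond's hopping which changes $K_0$. Multiply these operators by $J$, exponentiate them, and apply them in finitely many periodic layers. This unitary conserves both particle numbers and keeps the range finite, at the cost of a larger unit cell. The Hamiltonian becomes

$$K_0+J\hat Z_1+J^2\hat H_2+(h\text{ term})+O(J^3),$$

where each term of $\hat Z_1$ commutes with $K_0$ and the error is local.

For a given term, let $\Pi$ project onto configurations with a nonzero $k_{xy}$ in a large neighborhood of it. A single hop from a perfect configuration empties a tight pair and raises $K_0$. Each term of $J\hat Z_1$ is therefore bounded, as a quadratic form, by $CJ\Pi$. By the Cauchy–Schwarz inequality, the parts of $J^2\hat H_2$ with $\Pi$ on at least one side are bounded by $C(J\Pi+J^3)$.

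The remaining part of $\hat H_2$ is diagonal, since two hops cannot connect different perfect configurations (see Appendix C). It equals the ordinary second-order energy. A bond between two atoms of the same species contributes $-4J^2/U$. Changing the species on a coincidence site removes four such bonds. It adds four hops into that site, each contributing $-J^2/W(0)$, and four hops out of it, each contributing $-J^2/W_1$. The net change is $-\Gamma J^2$.

Up to a constant, good cells now have the energies (B1) with $h_c=\Gamma J^2$ and $h=\eta J^2$. In each range stated in part (c), these have a unique minimum with a gap of order $J^2$. Cells that are not good still cost order one. Construct $\hat h_X$ as above and rescale by a multiple of $J^{-2}$. The remainder obeys Yarotsky's bound with both constants $O(J)$, which proves part (c). ∎

## Appendix C: Lifetime of the patterns

Write $\hat H=\hat H_0+J\hat H_1$ on a torus of $M$ cells. We use the local Schrieffer–Wolff transformation [18,20]. For each fixed $n$ it provides a finite-range, number-conserving $\hat S=\sum_{k\le n}J^k\hat S_k$ such that

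$$
e^{-\hat S}\hat He^{\hat S}=\hat H_0+\sum_{k\le n}J^k\hat Z_k+\hat R .
\tag{C1}
$$

Each local term of $\hat Z_k$ commutes with $\hat H_0$ and consists of $k$ hops multiplied by diagonal operators. The remainder $\hat R$ is a sum of quasi-local terms of size $O(J^{n+1})$.

At each order, the terms that preserve $\hat H_0$ are kept, and the others are removed by dividing by their energy change. Only finitely many nonzero energy changes occur, so the constants do not depend on $M$. We take $n+1=4\ell$.

By mirror symmetry, we may assume that the noncoincident atoms of $\sigma$ are $\downarrow$. Let $K=\sum_X(\Phi_X-\min\Phi)$ at $h=h_c$. It differs from $\hat H_0$ only by conserved particle numbers and a constant. By Appendix B, $K|\sigma\rangle=0$ and $K\ge c_3D$, where $D$ counts the cells that are not good. In the rotated frame only $\hat R$ changes $K$, so

$$
\langle D\rangle_t\le CMJ^{4\ell}|t| .
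\tag{C2}
$$

Let a term of $\hat Z_k$ act on a configuration that is perfect in a large neighborhood of its support. To compute the result, we may extend that configuration to a globally perfect one. The term preserves $K$ and its mirror image, one of which vanishes. Every resulting configuration is therefore perfect too, and can differ only in the species on coincidence sites.

If it differs, the $\uparrow$ hops must contain a path between two distinct coincidence sites, and so must the $\downarrow$ hops. Each path has at least $\ell$ steps. For $k<2\ell$, the term therefore acts diagonally on such configurations.

Let $Q$ count the coincidence sites whose occupation differs from $\sigma$. For $k<2\ell$, the commutator of $Q$ with a term of $\hat Z_k$ vanishes on locally perfect configurations. Being anti-Hermitian, its expectation is bounded by a constant times the probability that some nearby cell is not good. Bounding all other terms by their norms gives

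$$\left|\frac{d\langle Q\rangle}{dt}\right|\le C\left(J\langle D\rangle_t+MJ^{2\ell}\right).$$

With Eq. (C2) and $Q\le M$, this yields $\langle Q\rangle_t/M\le CJ^{2\ell}|t|$.

Finally, conjugation by $e^{\hat S}$ changes each projector in $Q$ by $O(J)$ in norm. Its probability in the original frame is thus at most twice that in the rotated frame, plus $O(J^2)$. This gives Eq. (3). ∎

## Appendix D: Gutzwiller ground states

### 1. Spreading of the order parameter

Small order parameters are known to spread through Mott regions in Gutzwiller theory [21]. We need a uniform version of this fact.

In a ground state, the coefficient vector $\chi\ge0$ at a site $x\in\Lambda_\uparrow$ satisfies

$$(\varepsilon_n-E)\chi_n=F_x\,[(\hat b+\hat b^\dagger)\chi]_n,\qquad F_x=J_\uparrow\sum_{x'\sim x}\phi_{x'},$$

where $\varepsilon_n$ is the diagonal mean-field energy. All energies are bounded, so $\varepsilon_n-E\le B$ for a uniform constant $B\ge J_\uparrow$. Hence $\chi_n\ge(F_x/B)[(\hat b+\hat b^\dagger)\chi]_n$, and

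$$2\phi_x=\chi\cdot(\hat b+\hat b^\dagger)\chi\ge\frac{F_x}B\,\|(\hat b+\hat b^\dagger)\chi\|^2\ge\frac{F_x}B .$$

The last step holds because all entries are nonnegative and each $\chi_n^2$ appears with weight at least one. For neighboring sites, therefore,

$$
\phi_x\ge\frac{J_\uparrow}{2B}\,\phi_{x'} .
\tag{D1}
$$

### 2. Energy in a window

Let $E_w(J_\uparrow)$ be the energy of the terms inside a window of $w\times w$ cells. The terms crossing its boundary total $O(w)$. By periodicity, tiling the plane with such windows gives

$$|\min E_w(J_\uparrow)-e(J_\uparrow)w^2|\le Cw .$$

A ground state cannot be improved by replacing its contents in a window. In every window it therefore has $E_w(J_\uparrow)\le e(J_\uparrow)w^2+Cw$, with a larger $C$.

Evaluate the same state at another hopping $J'$, where $E_w(J')\ge e(J')w^2-Cw$. Subtracting gives

$$
2(J_\uparrow-J')\sum_{\langle xx'\rangle\subset{\rm window}}\phi_x\phi_{x'}\ \ge\ [e(J')-e(J_\uparrow)]\,w^2-2Cw .
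\tag{D2}
$$

The function $e$ is concave and nonincreasing, so it is constant on $[0,J_c]$ and smaller beyond.

For $J_\uparrow>J_c$, set $J'=0$ and $\Delta=e(0)-e(J_\uparrow)>0$, and take $w=\lceil4C/\Delta\rceil$. A window has at most $2Nw^2$ bonds in the $\uparrow$ layer. By Eq. (D2), every window contains a site with $\phi^2\ge\Delta/(8NJ_\uparrow)$. Applying Eq. (D1) along a path of at most $C'w$ steps gives, at every site,

$$\phi_x\ge\phi_{\min}=\sqrt{\frac{\Delta}{8NJ_\uparrow}}\left(\frac{J_\uparrow}{2B}\right)^{C'w}.$$

For $J_\uparrow<J_c$, set $J'=J_c$. Equation (D2) becomes $\sum\phi_x\phi_{x'}\le Cw/(J_c-J_\uparrow)$. By Eq. (D1), $\sum\phi_x^2=O(w)$ in every window. Taking $w=L$ proves part (b).

### 3. Fixed fillings

The minimal energy per cell is convex in the fillings, because different states can be placed side by side. At any fillings strictly between $0$ and $n_{\max}$, it has a supporting plane with slopes $\mu_\sigma$. Minimizers at those fillings then have grand-canonical energy per cell tending to $e$. The boundary of a large box trap does not affect this limit.

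Consider any sequence of states with this limiting energy. Fix a window size and an accuracy $\varepsilon>0$. The fraction of windows in which a replacement lowers the energy by more than $\varepsilon$ tends to zero. Otherwise, replacing a positive density of well-separated windows would give an energy per cell below $e$.

The state space of a window and its surroundings is compact. All but a vanishing fraction of windows are therefore arbitrarily close to ones that cannot be improved. The bounds above used only this local optimality. For sufficiently large fixed windows they give $\phi_x\ge\phi_{\min}/2$ at the center in case (a). In case (b) they bound the limiting mean of $\phi_x^2$ by $O(1/w)$ for every $w$. ∎
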